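\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A short proof of Hertweck's theorem]{A short proof of Hertweck's theorem on $p$-adic conjugacy of torsion units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group ring, torsion unit, $p$-adic conjugacy, projective lattice}
\subjclass[2020]{16S34, 16U60, 20C05, 20C11}

\begin{abstract}
Let $N$ be a normal $p$-subgroup of a finite group $G$. By a theorem of Hertweck, every torsion unit of $\Z G$ with trivial image in $\Z(G/N)$ is conjugate in $\Z_pG$ to an element of $N$. We give a short proof which needs, besides general ring theory, only two textbook facts on the characters of projective lattices. In particular, Weiss' theorem on permutation lattices is not assumed. The case of it that we need is derived from the Jordan normal form.
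\end{abstract}

\maketitle

\section{Introduction}

Zassenhaus conjectured that, for a finite group $G$, each torsion unit of $\Z G$ is conjugate in $\mathbb{Q}G$ to an element of $\pm G$. Weiss proved this for nilpotent groups \cite{Wei88,Wei91}, while Eisele and Margolis showed that it fails in general \cite{EM18}.

Several of the positive results depend on conjugacy in the $p$-adic group ring $\Z_pG$. Sehgal asked whether a torsion unit which is trivial modulo a normal $p$-subgroup is always conjugate in $\Z_pG$ to a group element, see \cite[\S 1]{Her12}. After partial results \cite{Her06,Her08,Her12,CMR13}, Hertweck answered this affirmatively. His proof, written up by Margolis \cite{Mar17}, is the only one we know of. It first draws on Weiss' theorem on permutation lattices, through \cite[Proposition 4.2]{Her06} and \cite[Corollary 3.2]{Her08}. It then establishes a general conjugacy criterion \cite[Proposition 1]{Mar17}, using relative projectivity, a version of Green's indecomposability theorem and induction on the order of the unit.

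We use none of these results, and we bypass the criterion rather than reprove it. Our route is the following description of right multiplication by the unit. Throughout, $G$ is a finite group, $N$ is a normal $p$-subgroup of $G$, and $X$ is a set of representatives of the conjugacy classes of $G$ contained in $N$. We write $H_x=C_G(x)$.

\begin{prop}\label{MainProp}
Let $u$ be a torsion unit of $\Z_pG$ with image $1$ in $\Z_p(G/N)$. There are projective $\Z_pH_x$-lattices $Q_x$, possibly zero, and an isomorphism of left $\Z_pG$-modules
\[\Phi\colon \bigoplus_{x\in X}\Z_pG\otimes_{\Z_pH_x}Q_x\longrightarrow \Z_pG\]
such that $\Phi(a\otimes v)u=\Phi(a\otimes xv)$ for all $x\in X$, $a\in\Z_pG$ and $v\in Q_x$.
\end{prop}

If $u$ has integer coefficients, one trace computation shows that all the $Q_x$ are free. This gives Hertweck's result \cite[Theorem 2]{Mar17}. We write $\Z_{(G)}$ for the ring of rational numbers with denominator prime to $|G|$.

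\begin{theo}[Hertweck]\label{MainTheorem}
Let $u$ be a torsion unit of $\Z G$ with image $1$ in $\Z(G/N)$. Then $u$ is conjugate to an element of $N$ by a unit of $\Z_pG$, and also by a unit of $\Z_{(G)}G$.
\end{theo}

Section~\ref{Basic} recalls what we need about projective lattices. In Section~\ref{Eigen} we diagonalize $u$ over $\Z_pN$, and Section~\ref{Proofs} contains the proofs of the two statements above.\\

\textbf{Remark on earlier work:} Lemma~\ref{Diagonal} is a special case of Weiss' theorem \cite[Theorem 2]{Wei88}, see \cite{MSZ20} for a later and more general treatment. The induction by means of a central subgroup of order $p$ and a pullback over $\Z_p[\zeta]$ is Weiss' idea. Lemma~\ref{Jordan} takes the place of his theorem on generalized permutation lattices; the point is that we need it only for a cyclic group, where it is easy. Summands induced from $C_G(x)$, and their detection by partial augmentations, are used by Hertweck in \cite{Her12} and appear again in \cite{Mar17}. Proposition~\ref{MainProp} and the trace computation are in the spirit of Brou\'e's description of $p$-permutation modules \cite{Bro85}, and related decompositions occur in \cite{CW00,EM18}. The main shortcut here is to obtain the $Q_x$ directly, by reducing the eigenspaces of $u$ modulo $N$ and $p$.

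\section{Notation and basic facts}\label{Basic}

Modules are finitely generated left modules. The kernel $J$ of $\Z_pG\to\F_p(G/N)$ is nilpotent modulo $p$, so it lies in the Jacobson radical. By lifting idempotents, each projective $\F_p(G/N)$-module has the form $Q/JQ$ for a projective $\Z_pG$-lattice $Q$. The ring $\Z_pN$ is local, with maximal ideal $\mathfrak m$ generated by $p$ and the augmentation ideal $I(N)$.

We quote two standard facts, valid for any finite group $H$ and any prime $\ell$, see \cite[(32.1), (32.15)]{CR81} or \cite[\S\S 16.1, 16.2]{Ser77}.
\begin{itemize}
\item[(P1)] Projective $\Z_\ell H$-lattices with the same character are isomorphic.
\item[(P2)] The character of a projective $\Z_\ell H$-lattice vanishes on all elements of order divisible by $\ell$.
\end{itemize}

Let $R$ be a commutative ring, $C=\langle c\rangle$ a finite cyclic group and $u\in RG$ an element with $u^{|C|}=1$. The double-action module ${}_G(RG)_u$ is $RG$ with the action $(g,c^i)\cdot a=gau^i$ of $G\times C$. The isomorphisms ${}_G(RG)_x\to{}_G(RG)_u$ are the right multiplications by units $\mu$ with $\mu u=x\mu$.

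Let $\theta(g)$ be the trace of the map $a\mapsto g^{-1}au$ on $RG$, that is, the character value of ${}_G(RG)_u$ at $(g^{-1},c)$. Computing in the basis $G$ gives
\begin{equation}\label{theta}
\theta(g)=|C_G(g)|\,\varepsilon_{g^G}(u),
\end{equation}
where the partial augmentation $\varepsilon_{g^G}(u)$ is the sum of the coefficients of $u$ over the class $g^G$. The next lemma is well known, cf.\ \cite{MRSW87}.

\begin{lemma}\label{Order}
\begin{itemize}
\item[a)] A torsion unit $u\in 1+J$ has $p$-power order.
\item[b)] Let $u\in\Z G$ satisfy $u^{|C|}=1$, where $C$ is a $p$-group. Then ${}_G(\Z_\ell G)_u$ is projective for each prime $\ell\neq p$, and $\theta(g)=0$ unless $g$ is a $p$-element.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $v$ be a power of $u$ whose order $k$ is prime to $p$. Then $1+v+\dots+v^{k-1}$ is congruent to $k$ modulo $J$, hence a unit. It annihilates $v-1$, so $v=1$.

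b) The module is free over the subgroup $G$, whose index in $G\times C$ is invertible in $\Z_\ell$. So it is projective. If $\ell$ divides the order of $g$, then $\theta(g)=0$ by (P2).
\end{proof}

\section{Eigenvectors over $p$-groups}\label{Eigen}

Let $\zeta$ be a primitive $p$-th root of unity, $S=\Z_p[\zeta]$ and $\pi=\zeta-1$, so that $S/\pi S=\F_p$. In this section a bar denotes reduction modulo $\pi$.

\begin{lemma}\label{Jordan}
Let $L$ be an $S$-lattice and $\gamma$ an automorphism of $L$ of $p$-power order which permutes a basis of $\bar L$. Then every $\gamma$-fixed vector of $\bar L$ is congruent modulo $(\gamma-1)\bar L$ to a sum $\bar w_0+\dots+\bar w_{p-1}$, where $w_j\in L$ and $\gamma w_j=\zeta^jw_j$.
\end{lemma}

\begin{proof}
An orbit of length $p^k$ on the basis spans a Jordan block of size $p^k$. So all Jordan blocks of $\gamma$ on $\bar L$ have $p$-power size, and we use the hypothesis only in this form. As it passes to direct summands, we may assume that $L$ is an indecomposable $S[\gamma]$-module. We claim that this module is cyclic. Let $q$ be the order of $\gamma$ on $L$. No block has size greater than $q$.

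Suppose some block has size $q$. Then there is $w\in L$ such that $w,\gamma w,\dots,\gamma^{q-1}w$ are independent modulo $\pi$, hence part of a basis of $L$. Choose a linear form $f\colon L\to S$ with $f(w)=1$ and $f(\gamma^iw)=0$ for $0<i<q$. The map
\[m\mapsto\sum_{i=0}^{q-1}f(\gamma^{-i}m)\,\gamma^iw\]
is a projection onto $S[\gamma]w$ which commutes with $\gamma$. So $L=S[\gamma]w$.

Otherwise all blocks have size at most $q/p$. Then $\delta=\gamma^{q/p}$ has order $p$ and acts trivially on $\bar L$. Hence $(\delta-1)/\pi$ is an endomorphism of $L$, and it is annihilated by $\prod_{j=0}^{p-1}(T-s_j)$, where $s_j=(\zeta^j-1)/\pi$. As $s_j\equiv j \bmod \pi$, these linear factors are pairwise comaximal in $S[T]$. So $L$ is the direct sum of the eigenspaces of $\delta$, and by indecomposability $\delta$ is a scalar $\zeta^j\ne1$. Therefore $S[\gamma]=\Z_p[\gamma]$, and $\gamma$ is a root of the $q$-th cyclotomic polynomial. Thus $S[\gamma]$ is the discrete valuation ring obtained from $\Z_p$ by adjoining a primitive $q$-th root of unity. Being torsion-free and indecomposable, $L$ is free of rank one over it.

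By the claim, $\bar L$ is a single Jordan block. If its size exceeds $1$, all fixed vectors lie in $(\gamma-1)\bar L$. If its size is $1$, then $L$ has rank one over $S$, so $\gamma$ is a root of unity of $p$-power order in $S$, that is, a power of $\zeta$. In both cases the conclusion holds.
\end{proof}

\begin{lemma}\label{Diagonal}
Let $M$ be a free $\Z_pN$-module and $u$ an automorphism of $M$, written on the right. Assume that $u$ has $p$-power order and acts trivially on $M/I(N)M$. Then $M$ has a $\Z_pN$-basis $b_1,\dots,b_r$ such that $b_iu=x_ib_i$ for certain $x_i\in N$.
\end{lemma}

\begin{proof}
Call $m\in M$ an eigenvector if $mu=xm$ for some $x\in N$. Since $\Z_pN$ is local, it is enough to show that the images of the eigenvectors span $M/\mathfrak mM$. We use induction on $|N|$, the case $N=1$ being clear. Let $z\in N$ be central of order $p$ and put
\[M'=M/(z-1)M,\qquad L=M/(1+z+\dots+z^{p-1})M.\]
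Then $L$ is an $S$-lattice, with $\zeta$ acting as $z$, and $M'/pM'=\bar L$. Moreover, $M$ is the pullback of $M'$ and $L$ over $\bar L$: elements of $M'$ and $L$ with the same image in $\bar L$ have a unique common preimage in $M$. Indeed, this holds for $\Z_p\langle z\rangle$, over which $M$ is free.

By induction $M'$ has a $\Z_p(N/\langle z\rangle)$-basis $b'_1,\dots,b'_r$ with $b_i'u=y_ib_i'$ and $y_i\in N$. The $\Z_p$-basis $B=\{nb_i' \mid n\in N,\ 1\le i\le r\}$ of $M'$ is permuted by $N$ and by $u$. Fix $i$ and define $\gamma m=y_i^{-1}mu$ for $m$ in $M$ or in one of these quotients. Then $\gamma$ has $p$-power order, commutes with $z$, permutes $B$ and fixes $b_i'$. By Lemma~\ref{Jordan} the image of $b_i'$ in $\bar L$ is congruent modulo $(\gamma-1)\bar L$ to $\sum_j\bar w_j$, where $w_j\in L$ and $\gamma w_j=z^jw_j$.

Each $\bar w_j$ is fixed by $\gamma$. It is therefore a linear combination of the images of $\gamma$-orbit sums in $B$, and so lifts to a $\gamma$-fixed element $m_j'\in M'$. Let $m_j\in M$ be the common preimage of $m_j'$ and $w_j$. Then $\gamma m_j=z^jm_j$, because this holds in both $M'$ and $L$. In other words $m_ju=y_iz^jm_j$, so $m_j$ is an eigenvector. Finally, $\gamma$ acts trivially on the quotient $M/\mathfrak mM$ of $\bar L$, so $b_i'$ and $\sum_jm_j$ have the same image there. The images of $b_1',\dots,b_r'$ span $M/\mathfrak mM$, and we are done.
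\end{proof}

\section{Proof of Proposition~\ref{MainProp} and Theorem~\ref{MainTheorem}}\label{Proofs}

Put $\Lambda=\Z_pG$. From now on a bar denotes the image in $\bar\Lambda=\Lambda/J=\F_p(G/N)$.

\begin{proof}[Proof of Proposition~\ref{MainProp}]
By Lemma~\ref{Order}~a), we can apply Lemma~\ref{Diagonal} to right multiplication by $u$ on $\Lambda$. We get a left $\Z_pN$-basis $b_1,\dots,b_r$ of $\Lambda$ with $b_iu=x_ib_i$ and $x_i\in N$. The $\bar b_i$ form an $\F_p$-basis of $\bar\Lambda$. For $x\in N$ consider the eigenspace
\[E_x=\{a\in\Lambda\mid au=xa\}.\]
We have $gE_x=E_{gxg^{-1}}$ for $g\in G$. In particular $E_x$ is a $\Z_pH_x$-module.

We claim that $\bar E_x$ is spanned by those $\bar b_i$ for which $x_i$ is conjugate to $x$ in $N$. If $x_i=n^{-1}xn$ with $n\in N$, then $nb_i\in E_x$, so $\bar b_i\in\bar E_x$. Conversely, let $\sum_i a_ib_i\in E_x$ with $a_i\in\Z_pN$. Then $x^{-1}a_ix_i=a_i$, so the coefficients of $a_i$ are constant on the orbits of the permutation $n\mapsto x^{-1}nx_i$ of $N$. This permutation has $p$-power order, and it has no fixed point unless $x_i$ is conjugate to $x$ in $N$. So for all other $i$ the augmentation of $a_i$ is divisible by $p$, which means $\bar a_i=0$. This proves the claim.

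Hence $\bar\Lambda$ is the direct sum of the spaces $\bar E_x$, one for each conjugacy class of $N$. Left multiplication by $G$ permutes these summands as conjugation permutes the classes, and the stabilizer of the class $x^N$ is $H_xN$. It follows that multiplication gives an isomorphism
\begin{equation}\label{modJ}
\bigoplus_{x\in X}\bar\Lambda\otimes_{\F_p\bar H_x}\bar E_x\longrightarrow\bar\Lambda .
\end{equation}
It also follows that $\bar E_x$ is a direct summand of $\bar\Lambda$ as an $\F_p\bar H_x$-module, and is therefore projective.

Since $\bar H_x\cong H_x/(H_x\cap N)$, there is a projective $\Z_pH_x$-lattice $Q_x$ such that $\F_p\bar H_x\otimes_{\Z_pH_x}Q_x\cong\bar E_x$, as recalled in Section~\ref{Basic}. By projectivity the map $Q_x\to\bar E_x$ lifts to a $\Z_pH_x$-homomorphism $f_x\colon Q_x\to E_x$. Define $\Phi(a\otimes v)=af_x(v)$ for $a\in\Lambda$ and $v\in Q_x$. Then $\Phi$ is a homomorphism between projective $\Lambda$-modules whose reduction modulo $J$ is \eqref{modJ}. By Nakayama's Lemma it is an isomorphism. Finally,
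\[\Phi(a\otimes v)u=af_x(v)u=axf_x(v)=\Phi(a\otimes xv).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Take $Q_x$ and $\Phi$ from Proposition~\ref{MainProp}, and let $\chi_x$ be the character of $Q_x$. Fix $x\in X$ and an element $h\in H_x$ of order prime to $p$. We compute $\theta(g)$ for $g=xh$. Under $\Phi$, the map $a\mapsto g^{-1}au$ corresponds to
\[t\otimes v\mapsto g^{-1}t\otimes yv\qquad\text{on}\qquad\bigoplus_{y\in X}\ \bigoplus_{tH_y\in G/H_y}t\otimes Q_y.\]
The summand $t\otimes Q_y$ contributes to the trace only if $g^t=t^{-1}gt$ lies in $H_y$, and then it contributes $\chi_y((g^t)^{-1}y)$. The $p$-part of $(g^t)^{-1}y$ is $(x^t)^{-1}y$. So by (P2) the contribution is zero unless $x^t=y$, that is, unless $y=x$ and $t\in H_x$. Therefore
\[\theta(xh)=\chi_x(h^{-1}).\]

If $h\neq1$, the left-hand side is zero by Lemma~\ref{Order}. Together with (P2), this shows that $\chi_x$ vanishes on $H_x\setminus\{1\}$. For $h=1$ we get $\chi_x(1)=|H_x|\,\varepsilon_{x^G}(u)$ from \eqref{theta}. So the integer $\varepsilon_{x^G}(u)$ is non-negative, and by (P1) the lattice $Q_x$ is free over $\Z_pH_x$ of rank $\varepsilon_{x^G}(u)$.

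Comparing ranks on the two sides of $\Phi$, we see that $Q_x$ is free on one generator $v$ for one $x\in X$, and that the other $Q_y$ are zero. Put $\mu_p=\Phi(1\otimes v)$. Then $\mu_pu=x\mu_p$. The map $a\mapsto \Phi(a\otimes v)=a\mu_p$ is bijective on $\Lambda$, so $\mu_p$ is a unit. Hence $u=\mu_p^{-1}x\mu_p$, which is the first assertion.

The passage to $\Z_{(G)}$ is standard, cf.\ \cite[\S 2]{Her12}. We may assume $G\ne1$. Let $C$ be cyclic of the same order as $u$ and $x$. The lattices ${}_G(\Z G)_x$ and ${}_G(\Z G)_u$ become isomorphic over $\Z_p$, so they have the same character. For a prime $\ell\neq p$ they become projective over $\Z_\ell$ by Lemma~\ref{Order}~b), and hence isomorphic by (P1). So for every prime $\ell$ there is a unit $\mu_\ell$ of $\Z_\ell G$ with $\mu_\ell u=x\mu_\ell$.

Let $W=\{a\in\Z G\mid au=xa\}$. As $\Z_\ell$ is flat over $\Z$, we have $\mu_\ell\in\Z_\ell\otimes W$. By the Chinese Remainder Theorem there is $\mu\in W$ with $\mu\equiv\mu_\ell \bmod \ell\Z_\ell G$ for all primes $\ell$ dividing $|G|$. The determinant of multiplication by $\mu$ on $\Z G$ is then prime to $|G|$. So $\mu$ is a unit of $\Z_{(G)}G$, and $u=\mu^{-1}x\mu$.
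\end{proof}

\end{document}
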